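\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OB}{\mathcal O_B}
\newcommand{\CB}{\mathcal C}
\newcommand{\Zed}{\mathcal Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Fil}{\mathrm{Fil}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
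\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Shimura lift formula for unitary cycles]{A direct proof of the Shimura lift formula for unitary cycles on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sankaran showed, in two papers, that the Shimura lift of the arithmetic theta series of Kudla, Rapoport and Yang is a generating series of unitary special divisors. We give a short proof that assumes no result from either paper. A single count of ideals gives the multiplicities of both the horizontal and the vertical components, and an elementary integral carries one family of Green functions to the other, pointwise and term by term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares two generating series of arithmetic divisors on the integral model of a Shimura curve. Let $B$ be an indefinite rational quaternion algebra of discriminant $D>1$, with maximal order $\OB$. Let $k=\Q(\sqrt\Delta)$ be an imaginary quadratic field, and let $\CB$ be the moduli stack over $o_k$ of abelian surfaces $A$ with an action of $\OB$.

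The \emph{orthogonal special cycle} $\Zed^o(n)$ classifies $\OB$-linear endomorphisms of $A$ with square $-n$. Kudla, Rapoport and Yang \cite{KRY} attached Green functions to these cycles and proved that the resulting series $\widehat\Phi^o$, with coefficients in the arithmetic Chow group of $\CB$, is a non-holomorphic modular form of weight $3/2$. The \emph{unitary special cycle} $\Zed(m,\phi)$ depends on an embedding $\phi\colon o_k\to\OB$, and classifies $o_k$-linear maps of norm $m$ from a CM elliptic curve to $A$. These cycles were introduced by Sankaran, on the model of \cite{KR2}. He formed from them a second series $\widehat\Phi^u$ and proved the following result \cite[Theorem 4.6]{S2}.

\begin{maintheorem}
Let $\Delta<0$ be even and squarefree, and let all prime factors of $D$ be inert in $k$. Then the Shimura lift with parameter $|\Delta|$ satisfies
\[ Sh_{|\Delta|}(\widehat\Phi^o)=\widehat\Phi^u. \]
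Consequently $\widehat\Phi^u$ is a modular form of weight $2$.
\end{maintheorem}

The precise statement is Theorem \ref{main}. Three constants in the definitions printed in \cite{S2} need correcting; they are listed in Remark \ref{misprints}.

The original proof has two parts. In \cite{S1}, the cycles are compared by finding their local equations on the Drinfeld upper half-plane and passing through $p$-adic uniformization. In \cite{S2}, both series are split into Mordell--Weil, vertical, analytic and Hodge components. The first two are covered by \cite{S1}. The third requires the lift of the curvature forms, and the fourth requires a second lift and the integrals of both families of Green functions over the curve. We know of no other proof. He, Shi and Yang \cite{HSY} have since proved modularity for a related series on unitary Shimura curves, for fields of odd discriminant, by pulling back from higher dimensions.

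Our proof does not split the series into components, and needs no local equations. It rests on two observations.

First, the multiplicity of a component of a cycle can be found by counting points above one general point of that component, over $\C$ or over the rings $W(\overline\F_p)/p^j$. The count is the same in both cases, except for one local factor, which is given by a calculation with $2\times2$ matrices (Section \ref{countSec}). This replaces \cite{S1}.

Second, the Shimura lift acts on Fourier coefficients by integration against explicit measures $\mu_m$, and the exponential integral $\beta_1$ satisfies
\[ \int_0^\infty\beta_1\big(4\pi m^2v(C^2-1)\big)\,d\mu_m(v)=\beta_1\big(2\pi\eta(|m|C-m)\big). \]
The integrand is a term of the orthogonal Green function, and the right side is a term of the unitary one. So the non-constant coefficients agree as arithmetic divisors, before any passage to classes.

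Several ingredients have earlier sources. Sorting homomorphisms by conductor and by the local types of $\phi$, and counting them by ideals, is the method of \cite[\S5]{S2}. Formulas \eqref{Ro} and \eqref{Ru} are a form of \cite[Lemma 6.3]{S2}, and the Bessel integrals of Section \ref{greenSec} are applied there to the curvature forms. Our $p$-adic calculation recovers multiplicities first found in \cite{KR1} and \cite{S1}. The surfaces $\OB\otimes E$ are a standard description of CM points; see for instance \cite{Ph}. The unfolding in Section \ref{liftSec} follows \cite{Ni,Ci,Ko,S2}.

\subsection*{Notation}
The hypotheses of the Main Theorem hold throughout. They imply that $D$ is odd and prime to $\Delta$, that $o_k=\Z[\sqrt\Delta]$, and that $o_k^\times=\{\pm1\}$.
\begin{itemize}
\item $t=|\Delta|$ and $N=Dt$, and $h$ is the class number of $k$.
\item $b\mapsto b^\iota$ is the main involution of $B$.
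\item $\sum_\phi$ runs over representatives for the embeddings $o_k\to\OB$, all of which are optimal, modulo conjugation by units of reduced norm $1$. We write $\delta=\phi(\sqrt\Delta)$.
\item $\chi$ is the odd character modulo $4N$ induced by the quadratic character of $k$. With $e(x)=e^{2\pi ix}$, we put $\check\chi(r)=\sum_{a\bmod 4N}\chi(a)e(ar/4N)$ and $L(s,\check\chi)=\sum_{r>0}\check\chi(r)r^{-s}$.
\item $\rho(n)$ is the number of ideals of $o_k$ of norm $n$, and $\sigma(n)=\sum_{a\mid n}\chi(a)$, a sum over positive divisors. Both are zero if $n$ is not an integer.
\item $\tau=u+iv$ and $w=\xi+i\eta$ lie in the upper half-plane $\HH$, and $\HH^\pm=\C\setminus\R$.
\item $\beta_1(r)=\int_1^\infty e^{-rs}\,ds/s$.
\end{itemize}

\section{Shimura curves and the orthogonal generating series}

\subsection{The curve and its arithmetic divisors}
The stack $\CB$ classifies abelian surfaces $A$ over $o_k$-schemes, with an action of $\OB$ for which each $b$ has characteristic polynomial $X^2-\Trd(b)X+\Nrd(b)$ on $\Lie A$. It is regular, and proper and flat over $o_k$ of relative dimension one.

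Fix $k\subset\C$ and $B_\R\simeq M_2(\R)$. The square roots $J_z$ of $-1$ in $B_\R$ are indexed by $z\in\HH^\pm$. Let $A_z=B_\R/\OB$, with complex structure given by right multiplication by $J_z$. Then $z\mapsto A_z$ identifies $[\OB^\times\backslash\HH^\pm]$ with $\CB(\C)$; see \cite[Chapter 3]{KRY}. We regard Green functions as invariant functions on $\HH^\pm$, since their values at the other embedding of $k$ are determined by conjugation.

Let $\widehat{CH}{}^1_\R(\CB)$ be the arithmetic Chow group with real coefficients. It contains the metrized Hodge class $\widehat\omega$ of \cite[\S3.3]{KRY} and the class $\widehat{\mathbf 1}=(0,1)$. We use the intersection pairing only through the formula
\begin{equation}\label{pairing}
 \la(\Zed,g),\widehat Y\ra=\mathrm{ht}_{\widehat Y}(\Zed)+\int_{\CB(\C)}g\;c_1(\widehat Y),
\end{equation}
in which the height is linear in the divisor $\Zed$ and $c_1(\widehat Y)$ is a smooth form; see \cite{BGS} and \cite[Chapter 2]{KRY}.

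\subsection{Orthogonal special cycles}
For $n>0$, let $\Zed^o(n)$ be the stack of pairs $(A,x)$ with $x\in\End_{\OB}(A)$ traceless and $x^2=-n$. It is finite and unramified over $\CB$. The same symbol denotes the divisor obtained by pushing forward its one-dimensional components with their multiplicities. By \cite[\S3.4]{KRY}, the generic fibre is reduced of dimension zero, and vertical components occur only above primes dividing $D$.

For traceless $x\in B$, let $x^\perp$ be its component orthogonal to $J_z$, and put $R^o(x,z)=-2\Nrd(x^\perp)$. If $\Nrd(x)>0$, then
\begin{equation}\label{Ro}
 R^o(x,z)=2\Nrd(x)\big(C(x,z)^2-1\big),\qquad\text{where } C(x,z)=\frac{|\Trd(xJ_z)|}{2\sqrt{\Nrd(x)}}.
\end{equation}
Here $C(x,z)$ is the hyperbolic cosine of the distance from $z$ to the fixed point of $x$ in the same half-plane. For $n\ne0$ put
\[ Gr^o(n,v)(z)=\sum_{x\in\OB,\ \Trd x=0,\ \Nrd x=n}\beta_1\big(2\pi vR^o(x,z)\big) \]
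and $\widehat\Zed^o(n,v)=(\Zed^o(n),Gr^o(n,v))$, the divisor being zero for $n<0$. Finally, put
\[ \widehat\Zed^o(0,v)=-\widehat\omega-\log(Dv)\,\widehat{\mathbf 1},\qquad \widehat\Phi^o(\tau)=\sum_{n\in\Z}\widehat\Zed^o(n,v)\,e(n\tau). \]

\begin{theorem}[{\cite[Theorem A and Chapter 4]{KRY}}]\label{KRYthm}
For every $\widehat Y\in\widehat{CH}{}^1_\R(\CB)$, the series $\la\widehat\Phi^o(\tau),\widehat Y\ra$ is the Fourier expansion of a smooth modular form of moderate growth, of weight $3/2$, level $\Gamma_0(4D)$ and trivial character.
\end{theorem}

The theorem is proved over $\Z$, and passes to $o_k$ by the projection formula. The growth is moderate because the form is identified there with a combination of holomorphic forms, an Eisenstein series and its derivative, and a theta integral over the compact curve $\CB(\C)$. This theorem is what gives $Sh_t(\widehat\Phi^o)$ a meaning.

\section{Unitary cycles, their degrees and their Green functions}

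\subsection{Unitary special cycles}
Let $\mathcal E=\mathcal E^+\sqcup\mathcal E^-$ be the stack of elliptic curves $E$ with an action of $o_k$, where $o_k$ acts on $\Lie E$ through the structure map on $\mathcal E^+$ and through its conjugate on $\mathcal E^-$. It is proper and \'etale over $o_k$ \cite[Proposition 2.1.2]{Ho}. By the theory of complex multiplication, the class group acts simply transitively, through $E\mapsto\fa\otimes_{o_k}E$, on the isomorphism classes in each geometric fibre of $\mathcal E^\pm$.

Choose $\theta\in\OB$ with $\theta^2=-D$. Each $A$ has a unique principal polarization $\lambda^0$ whose Rosati involution on $B$ is $b\mapsto\theta^{-1}b^\iota\theta$. Given $\phi$, fix the sign of $\theta$ so that $\Trd(\theta\delta)>0$. Then $\theta\delta$ is symmetric with positive eigenvalues. Hence $\lambda_\phi=\lambda^0\circ\theta\delta$ is a polarization, of degree $(Dt)^2$, with Rosati involution $b\mapsto\delta^{-1}b^\iota\delta$.

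A \emph{special homomorphism} is a map $y\colon E\to A$ with $y\circ a=\phi(a)\circ y$ for all $a\in o_k$. Let $y^\dagger=y^\vee\circ\lambda_\phi\colon A\to E$ be its adjoint, and put
\[ Q(y)=\tfrac12\,y^\dagger y. \]
For $m>0$, let $\Zed(m,\phi)$ be the stack of triples $(E,A,y)$ with $Q(y)=m$. It is finite and unramified over $\CB$, by the usual rigidity and extension properties of homomorphisms (compare \cite[\S2]{KR2}).

\begin{lemma}\label{degLemma}
Let $y\ne0$ be a special homomorphism over a connected base. Then $n(y):=Q(y)/t$ is a positive integer, and the $\OB$-linear extension $\tilde y\colon\OB\otimes_{\phi(o_k)}E\to A$ of $y$ is an isogeny of degree $n(y)^2$.
\end{lemma}

\begin{proof}
We may work at a geometric point. Choose $0\neq\alpha\in\OB$ with $\alpha\delta=-\delta\alpha$. Then $\alpha$ is Rosati-symmetric, and $r=\alpha^2$ is a positive integer. The endomorphism $y^\dagger\alpha y$ of $E$ is symmetric, hence an integer. It anticommutes with $\sqrt\Delta$, so it is zero. Thus $f=(y,\alpha y)\colon E^2\to A$ satisfies $f^\dagger f=\mathrm{diag}(2Q(y),2rQ(y))$. Taking degrees gives $Dt\deg f=4rQ(y)^2$.

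On the other hand, $f$ is the composite of $\tilde y$ with $\Z[\delta,\alpha]\otimes E\to\OB\otimes E$. The degree of the latter map is the index of $\Z[\delta,\alpha]$ in $\OB$, which is the ratio $4tr/D$ of reduced discriminants. So $\deg\tilde y=Q(y)^2/t^2$, and a rational number with integral square is an integer.
\end{proof}

In particular, $\Zed(m,\phi)$ is empty unless $t\mid m$. Transporting the action of $k$ on $E$ through $\tilde y$ gives the unique embedding
\[ \kappa_y\colon k\to\End_{\OB}(A)\otimes\Q\qquad\text{with}\qquad\kappa_y(a)\circ y=y\circ a. \]
If $n(y)=n$, then $n^2\tilde y^{-1}$ is a homomorphism. So $y\mapsto\kappa_y(n^2\sqrt\Delta)$ defines a morphism $\Zed(tn,\phi)\to\Zed^o(tn^4)$ over $\CB$, which is necessarily unramified. It follows that $\Zed(tn,\phi)$ also has a reduced zero-dimensional generic fibre, and that it defines a divisor whose vertical components lie above primes dividing $D$.

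\subsection{Green functions}
Give $B_\R$ the quadratic form $\Delta\Nrd$. The map $b\mapsto t^{-1/2}\delta bJ_z$ is an isometric involution. Its eigenspaces are two orthogonal $\phi(k_\R)$-lines, one positive and one negative. Write $b=b_++b_-$ accordingly, and put $R_\phi(b,z)=-2\Delta\Nrd(b_-)$. For $m\neq0$ and a fractional ideal $\fa$, let
\[ \Omega^\pm(m,\fa,\phi)=\{b\in\phi(\fa)^{-1}\OB:\ \Delta\Nm(\fa)\Nrd(b)=\pm m\}. \]
With $\fa$ running over representatives of the ideal classes, the Green function of \cite{S2} is
\begin{multline*}
 Gr^u(m,\phi,\eta)(z)=\frac12\sum_\fa\Big[\sum_{b\in\Omega^+(m,\fa,\phi)}\beta_1\big(2\pi\eta\Nm(\fa)R_\phi(b,z)\big)\\
 +\sum_{b\in\Omega^-(m,\fa,\phi)}\beta_1\big(2\pi\eta\Nm(\fa)(R_\phi(b,z)+2\Delta\Nrd b)\big)\Big].
\end{multline*}
Pairing $b$ with its image under the involution gives
\begin{equation}\label{Ru}
 R_\phi(b,z)+\Delta\Nrd b=\Delta\Nrd b_+-\Delta\Nrd b_-=\tfrac{\sqrt t}2\,|\Trd(\delta bJ_zb^\iota)|=t\,|\Nrd b|\,C(b^{-1}\delta b,z).
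\end{equation}
The two kinds of terms therefore have the same shape:
\begin{equation}\label{Gru}
 Gr^u(m,\phi,\eta)(z)=\sum_{(\fa,\pm b)}\beta_1\Big(2\pi\eta\big(|m|\,C(b^{-1}\delta b,z)-m\big)\Big),
\end{equation}
where $b$ runs, up to sign, over the elements of $\phi(\fa)^{-1}\OB$ with $t\Nm(\fa)|\Nrd b|=|m|$.

Put $\widehat\Zed(m,\phi,\eta)=(\Zed(m,\phi),Gr^u(m,\phi,\eta))$, the divisor being zero for $m<0$. The rescaled classes are
\[ \widehat\Zed^*(m,\phi,\eta)=\big(\Zed^*(m,\phi),Gr^{u*}(m,\phi,\eta)\big):=\widehat\Zed(m/d,\phi,d\eta),\qquad d=\gcd(m,D). \]

\section{The Shimura lift, and the precise statement}\label{liftSec}

\subsection{The lift on Fourier coefficients}
Let $F(\tau)=\sum_nf(n,v)e(n\tau)$ be a modular form as in Theorem \ref{KRYthm}. Its Shimura lift is
\[ Sh_t(F)(w)=\int_{\Gamma_0(4N)\backslash\HH}v^{3/2}F(t\tau)\,\overline{\Theta(\tau,w)}\,\frac{du\,dv}{v^2}, \]
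where $\Theta$ is the Niwa--Shintani kernel \cite[\S2]{Ci}. Written out, with the normalizing constant of \cite[Definition 4.2]{S2} included, it is
\begin{equation}\label{kernel}
 \Theta(\tau,w)=\frac{-i\sqrt v}{4N\eta^2}\sum_{r,b,s\in\Z}\check\chi(r)\,P\,e^{-4\pi v|P|^2/\eta^2}e\big((b^2+rs)\bar\tau\big),\qquad P=\frac r{4N}+bw-Nsw^2.
\end{equation}
The function $\overline\Theta$, and hence the lift, has weight $2$ for $\Gamma_0(2N)$ in $w$. For fixed $\eta$, define signed measures on $v>0$ by
\begin{align*}
 d\mu_m&=\Big(m+\frac\eta{4v}\Big)\exp\Big(2\pi m\eta-4\pi m^2v-\frac{\pi\eta^2}{4v}\Big)\frac{dv}{\sqrt v}\qquad(m\ne0),\\
 d\mu_0&=\frac{-i}{8N^2\eta^2}\sum_{r>0}\check\chi(r)\,r\,\exp\Big(-\frac{\pi r^2v}{4N^2\eta^2}\Big)\,dv.
\end{align*}

\begin{lemma}\label{unfold}
The coefficient of $e(mw)$ in $Sh_t(F)$ is zero if $t\nmid m$. For $m=0$ it is $\int_0^\infty f(0,tv)\,d\mu_0$, and for $m=tn\ne0$ it is
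\[ \int_0^\infty\sum_{a\mid n}\chi(a)\,f\big(tn^2/a^2,\ ta^2v\big)\,d\mu_m(v). \]
The density of $\mu_0$ decays exponentially in $v+1/v$.
\end{lemma}

\begin{proof}
For real $l$ and $a$, put
\[ K_{l,a}(\tau)=e^{-\pi\eta^2|l\tau+a|^2/4v}\sum_{b\in\Z}\Big(\frac{\eta(l\bar\tau+a)}v+4b-2l\xi\Big)\,e\Big(\big(b-\tfrac{l\xi}2\big)^2\tau-a\xi\big(b-\tfrac{l\xi}4\big)\Big). \]
The Fourier transform of $a\mapsto K_{4Ns,a}$ at $r/4N$ is a Gaussian integral, with value
\[ -8i\sqrt v\,\eta^{-2}\sum_bP\,e^{-4\pi v|P|^2/\eta^2}e\big((b^2+rs)\bar\tau\big). \]
Poisson summation thus gives $\Theta=\frac18\sum_{s,a\in\Z}\chi(a)K_{4Ns,a}$.

Now apply the transformation law of the Jacobi theta function $\vartheta(\tau,z)=\sum_be(b^2\tau+2bz)$ to its translate with characteristics $-\frac\xi2(l,a)$, and take the value and the derivative at $z=0$ (see \cite[\S1]{EZ} for this formalism). For $\gamma\in\Gamma_0(4)$ with bottom row $(c,d)$, we get
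\[ K_{l,a}(\gamma\tau)=(c\tau+d)\,\frac{\vartheta(\gamma\tau,0)}{\vartheta(\tau,0)}\,K_{(l,a)\gamma}(\tau). \]
On $\Gamma_0(4N)$, this factor times $\chi(d)$ is the automorphy factor of $F(t\tau)$. Every pair $(4Ns,a)$ with $\chi(a)\ne0$ is uniquely $(0,a_0)\gamma$, with $\gamma$ in a set of representatives for $\Gamma_\infty\backslash\Gamma_0(4N)$. So $\Theta$ is the Poincar\'e series of
\[ K=\frac18\sum_{a\in\Z}\chi(a)K_{0,a}=\frac14\sum_{a>0}\sum_{b\in\Z}\chi(a)\Big(\frac{\eta a}v+4b\Big)e^{-\pi\eta^2a^2/4v}\,e(b^2\tau-ab\xi). \]

This series decays exponentially in $1/v$ as $v\to0$, and its part with $b\ne0$ decays exponentially as $v\to\infty$. Its part with $b=0$ is real and equals the part $s=b=0$ of \eqref{kernel}, namely $\sqrt v\,d\mu_0/dv$. So that part also decays exponentially as $v\to\infty$. These bounds are uniform in $u$ and $\xi$, and $F$ is bounded by a power of $v+1/v$. We may therefore unfold to
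\[ Sh_t(F)(w)=\int_0^\infty\int_0^1F(t\tau)\,\overline K\,du\,\frac{dv}{\sqrt v}, \]
and take Fourier coefficients in $\xi$ under the integral. The coefficient of $e(m\xi)$ comes from the terms with $ab=m$. The integral over $u$ vanishes unless $t\mid b^2$, that is, $t\mid b$, and it then selects $f(b^2/t,tv)$. For $m=0$ this is the assertion. For $m\neq0$, replace $v$ by $a^2v$ and use $e(m\xi)=e^{2\pi m\eta}e(mw)$.
\end{proof}

\subsection{The unitary generating series}
Define
\begin{gather}
 \widehat\Zed(0,\eta)=\frac i{2\pi}\Big[L(1,\check\chi)\Big(\widehat\omega+\Big(\log\frac{4N^3\eta^2}\pi+\Gamma'(1)\Big)\widehat{\mathbf 1}\Big)+2L'(1,\check\chi)\,\widehat{\mathbf 1}\Big],\label{const}\\
 \widehat\Phi^u(w)=\widehat\Zed(0,\eta)+\frac1{4h}\sum_{m\ne0}\sum_\phi\Big(\widehat\Zed(m,\phi,\eta)+\widehat\Zed^*(m,\phi,\eta)\Big)e(mw).\notag
\end{gather}

\begin{theorem}[Main theorem]\label{main}
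For every $\widehat Y\in\widehat{CH}{}^1_\R(\CB)$, there is an equality of Fourier expansions
\[ Sh_t\big(\la\widehat\Phi^o,\widehat Y\ra\big)(w)=\la\widehat\Phi^u(w),\widehat Y\ra. \]
\end{theorem}

This contains the componentwise statement of \cite{S2}. The vertical, analytic and Hodge components are pairings by definition, and the Mordell--Weil component is detected by pairings because the N\'eron--Tate height is non-degenerate.

\begin{remark}\label{misprints}
Our definitions differ in three places from those printed in the arXiv version of \cite{S2}. In each case we take the value that the argument there requires.
\begin{enumerate}
\item The factor $\frac12$ in $Q$ is absent there, but the complex uniformization \cite[Proposition 3.3]{S2} and the Green functions are those of our $Q$. Without the factor, Lemma \ref{degLemma} would make $\Zed(t,\phi)$ empty, although $Gr^u(t,\phi,\eta)$ has singularities.
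\item The parameter in $Gr^{u*}$ is printed as $d^{1/2}\eta$. By \eqref{Gru}, the invariance asserted in \cite[Lemma 6.1(ii)]{S2} requires $d\eta$.
\item The constant term is chosen there to be the value that the theorem forces, but $L'(1,\check\chi)$ appears with the opposite sign. The slip occurs in \cite[\S7.3]{S2}, where $\sum_r\check\chi(r)r^{-1}\log r$ should be evaluated as $-L'(1,\check\chi)$.
\end{enumerate}
\end{remark}

\section{Conductors and a count of special homomorphisms}\label{countSec}

The \emph{conductor} of an embedding $\kappa\colon k\to\End_{\OB}(A)\otimes\Q$ is the least integer $c\ge1$ for which $\kappa(c\sqrt\Delta)$ is an endomorphism. The points of $\Zed^o(tn^2)$ above $A$ correspond to the embeddings whose conductor divides $n$. We will count the points of the unitary cycles that give rise to a fixed $\kappa$.

\subsection{Types of embeddings}
For $\ell\mid D$, the embeddings $o_{k,\ell}\to\mathcal O_{B,\ell}$ form two classes under conjugation by units. The classes are interchanged by Galois conjugation, and also by conjugation by a uniformizer. Call the class of $\phi$ its \emph{type} at $\ell$.

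By Eichler's formula \cite[III.5]{Vi}, the sum $\sum_\phi$ has $2h\prod_{\ell\mid D}2$ terms. Conjugation by a generator of the two-sided prime ideal of $\OB$ above $\ell$ changes the type at $\ell$ and at no other prime. So \emph{each system of types occurs for exactly $2h$ of the $\phi$}.

We also record two properties of $\sigma$:
\begin{gather}
 \sum_{\nu\mid D}\rho(n/\nu)=\sigma(n)\qquad\text{for } n\in\Q_{>0},\label{rho}\\
 \sigma(n/dc)=\sigma(n/c)\qquad\text{for positive integers with } d\mid\gcd(n,D)\text{ and }\gcd(c,d)=1.\label{sigma}
\end{gather}
The first is the identity $\zeta_k(s)\prod_{\ell\mid D}(1+\ell^{-s})=\zeta(s)L(s,\chi)$. The second holds because $\chi$ vanishes at the primes dividing $D$.

\subsection{General points of a bad fibre}
Let $p\mid D$, let $\F$ be an algebraic closure of $o_k/p$, and let $W=W(\F)$. Write $\mathcal O_{B,p}=\Z_{p^2}[\Pi]$, where $\Pi^2=p$ and $\Pi$ acts on $\Z_{p^2}$ by Galois conjugation. The covariant Dieudonn\'e module of a point of $\CB(\F)$ is a sum $M=M_0\oplus M_1$ of two eigenspaces for $\Z_{p^2}$, each of rank $2$. Both $V$ and $\Pi$ map each summand into the other, with cokernel of length $1$.

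An index $i$ is \emph{critical} if $\Pi M_i=VM_i$. A critical index always exists, and we number the summands so that $0$ is critical. Then $U=V^{-1}\Pi$ is a Frobenius-linear automorphism of $M_0$, and $M_0=\Lambda\otimes_{\Z_p}W$ for $\Lambda=M_0^{U=1}$. Call the point \emph{general} if the line $VM_1/pM_0\subset\Lambda\otimes\F$ is not defined over $\F_{p^2}$.

We use one consequence of the \v Cerednik--Drinfeld theorem (\cite[Chapters II and III]{BC}, \cite[\S1]{KR1}). The fibre $\CB\otimes\F$ is reduced, and it is covered by finitely many projective lines $\mathbb P(\Lambda\otimes\F)$, on each of which a fixed index is critical and $VM_1/pM_0$ is the tautological line. Hence \emph{all but finitely many points of $\CB(\F)$ are general}.

\subsection{The count}
Given $A$ and $\kappa$, let $T(n,\kappa)$ be the sum over $\phi$ of the number of isomorphism classes of pairs $(E,y)$, defined over the base of $A$, with $n(y)=n$ and $\kappa_y=\kappa$.

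\begin{proposition}\label{count}\leavevmode
\begin{enumerate}
\item[(i)] Let $A\in\CB(\C)$, and let $\kappa$ have conductor $c$. Then $\gcd(c,D)=1$ and
\[ T(n,\kappa)=2h\,\sigma(n/c). \]
\item[(ii)] Let $A\in\CB(W)$ have general reduction $A_\F$, and let $\kappa$ be an embedding for $A_\F$ of conductor $c$. Then $\gcd(c,D)=p$. Over $W/p^j$, for $j\ge1$, the conductor of $\kappa$ is $cp^{j-1}$, and
\[ T(n,\kappa)=4h\,\sigma(n/cp^{2j-2}). \]
\end{enumerate}
\end{proposition}

Part (ii) makes sense because reduction from $W/p^j$ to $\F$ is bijective on $\Hom\otimes\Z[1/p]$.

\begin{proof}
\emph{Step 1: reduction to ideals.}
Fix $\phi$. Let $H(E)$ be the $o_k$-module of special homomorphisms $y\colon E\to A$ with $\kappa(a)\circ y=y\circ a$ for all $a$. The involution $\kappa(\sqrt\Delta)^{-1}\delta$ anticommutes with the element $\alpha$ of Lemma \ref{degLemma}. Over the residue field, its $+1$-part is therefore an elliptic curve $E_0$, up to isogeny, with an action of $k$. The space $H(E)\otimes\Q$ consists of the $k$-linear quasi-homomorphisms $E\to E_0$.

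In case (i), this space is a $k$-line for $E$ in exactly one of $\mathcal E^\pm$, and is zero for $E$ in the other. In case (ii) both curves are supersingular, so by the Skolem--Noether theorem it is a $k$-line for both signs.

Fix a sign that contributes. Then $H(E)$ is an invertible $o_k$-module, and $n(ay)=\Nm(a)n(y)$. Hence
\[ n(y)=n_0\,[H(E):o_ky],\qquad\text{where }\ \ord_\ell n_0=\min_{y\in H(E)}\ord_\ell n(y)\ \text{ for all }\ell. \]
Replacing $E$ by $\fa\otimes E$ replaces $H(E)$ by $\fa^{-1}H(E)$ and multiplies $n(\cdot)$ by $\Nm(\fa)$. So $n_0$ does not depend on $E$. Moreover, sending $(E,y)$ to the ideal $\mathfrak b$ with $o_ky=\mathfrak bH(E)$ is a bijection from the isomorphism classes of pairs with $y\neq0$ to the non-zero ideals of $o_k$. This $\phi$ and this sign thus contribute $\rho(n/n_0)$ to $T(n,\kappa)$. It remains to find $n_0$.

\emph{Step 2: primes $\ell$ other than the residue characteristic.}
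Identify the Tate modules $T_\ell E$ and $T_\ell A$ with $o_{k,\ell}$ and $\mathcal O_{B,\ell}$. Then $\kappa$ acts by right multiplication, through an embedding $\kappa_\ell\colon k_\ell\to B_\ell$, and
\[ H(E)\otimes\Z_\ell=\{b\in\mathcal O_{B,\ell}:\ \phi(a)b=b\kappa_\ell(a)\text{ for all }a\}. \]
Indeed, the left side is saturated in the right side, and both have rank $2$. On Tate modules $\tilde y$ is right multiplication by $b$, so $\ord_\ell n(y)=\ord_\ell\Nrd b$ by Lemma \ref{degLemma}.

Suppose $\ell\nmid D$, so that $\mathcal O_{B,\ell}=\End(\Z_\ell^2)$. A lattice in a quadratic algebra over $\Q_\ell$ is free over its order of multipliers. So $\Z_\ell^2$ is isomorphic to $\Z_\ell[c\sqrt\Delta]$ under $\kappa_\ell$, and to $o_{k,\ell}$ under $\phi$. The elements $b$ become the multiplications by elements of $o_{k,\ell}$, and the smallest cokernel is that of the inclusion. Thus $\ord_\ell n_0=\ord_\ell c$.

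Suppose $\ell\mid D$. Then $\mathcal O_{B,\ell}$ contains every integral element of $B_\ell$, so $\ell\nmid c$. After dividing $b$ by a power of $\ell$, we have $\ord_\ell\Nrd b\in\{0,1\}$. The value $0$ is attained exactly when $\phi$ and $\kappa_\ell$ are conjugate by a unit. Thus $\ord_\ell n_0$ is $0$ for one type of $\phi$ at $\ell$, and $1$ for the other.

\emph{Step 3: the prime $p$ in case (ii).}
The lift $A$ gives an $\OB$-stable direct summand $\Fil\subset M$ with $\Fil+pM=VM$. Since $p$ is odd, the divided powers on $pW/p^jW$ are nilpotent. By Grothendieck--Messing theory \cite{Me}, a homomorphism over $\F$ lifts to $W/p^j$ exactly when it respects the Hodge filtrations modulo $p^j$.

The field $k_p$ acts on $\Lambda\otimes\Q$ through $\kappa$, and $\Lambda\simeq\Z_p[p^d\sqrt\Delta]$ for some $d\ge0$. Choose a basis of $\Lambda$ in which
\[ \kappa(p^d\sqrt\Delta)=\begin{pmatrix}0&1\\p^{2d}\Delta&0\end{pmatrix}. \]
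Then $M_0=W^2$, with $U$ acting by Frobenius on the coordinates. Because the point is general, $\Fil\cap M_0$ is spanned by a column vector $f=(1,z)$ whose reduction has $\bar z\notin\F_{p^2}$. In particular $f,Uf$ is a basis of $M_0$. Applying $U$ to $VM_1=Wf+pM_0$ gives $\Pi M_1=W\,Uf+pM_0$, so $\Pi f,\Pi^{-1}Uf$ is a basis of $M_1$. It follows that $\Fil=Wf\oplus W\Pi f$, and that
\begin{equation}\label{fil}
 \Fil+p^jM=(Wf+p^jM_0)\ \oplus\ \Pi\,(Wf+p^{j-1}M_0).
\end{equation}

We first find the conductor. Suppose that a traceless $\OB$-linear endomorphism $x$ over $W/p^j$ acts on $\Lambda$ by $\left(\begin{smallmatrix}x_1&x_2\\x_3&-x_1\end{smallmatrix}\right)$. Then $p^j$ divides $\det(f,xf)=x_3-2x_1z-x_2z^2$. As $1,\bar z,\bar z^2$ are linearly independent over $\F_p$, we get $x\in p^j\End(\Lambda)$. Conversely, the bases above show that any element of $p^j\End(\Lambda)$, extended to commute with $\Pi$, preserves $M$ and maps $\Fil$ into $p^jM$. So the conductor over $W/p^j$ has valuation $d+j$. In particular $\ord_pc=d+1$, and the assertions about conductors follow.

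Next we find $\ord_pn_0$. The Dieudonn\'e module of the supersingular curve $E$ has a basis $e_0,Ve_0$ of eigenvectors for $o_k$, with $V^2e_0=pe_0$. The Hodge filtration of the unique lift of $E$ is $W\cdot Ve_0$. A map of isocrystals is determined by the image of $e_0$, which can be any vector fixed by $U^2=pV^{-2}$. The map is equivariant for $\phi$ and $\kappa$ when both act on this vector as $o_k$ acts on $e_0$.

After conjugating $\phi$ by a unit of $\mathcal O_{B,p}$, we may assume that $\phi(o_{k,p})=\Z_{p^2}$. The condition for $\phi$ then says that the vector lies in $M_i\otimes\Q$, where $i=0$ for one type of $\phi$ at $p$ and $i=1$ for the other. The condition for $\kappa$ singles out an eigenline. So the equivariant maps form a $k_p$-line, which must be $H(E)\otimes\Q_p$. Up to units, its non-zero elements are given by
\[ y(e_0)=\Pi^sg,\qquad y(Ve_0)=\Pi^{s+1}g',\qquad s\equiv i\pmod2, \]
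where $g=(1,\pm p^d\sqrt\Delta)$ and $g'=Ug=(1,\mp p^d\sqrt\Delta)$.

Such a map is a homomorphism over $W/p^j$ exactly when $y(Ve_0)\in\Fil+p^jM$. (This condition implies $y(e_0)\in M$, since $\Fil+p^jM\subset VM$.) Now $f,g'$ is a basis of $M_0$, again because $\bar z\notin\F_{p^2}$. By \eqref{fil}, the condition is therefore $s\ge2j-2$.

The image of $\tilde y$ in $M$ is $\Pi^s$ applied to $(Wg+Wpg')\oplus\Pi(Wg+Wg')$. The two summands have colength $d+1$ in $M_0$ and $M_1$ respectively, and each factor $\Pi$ adds $2$ to the total colength. Hence $\ord_pn(y)=d+1+s$, and
\[ \ord_pn_0=\ord_pc+2j-2+i. \]

\emph{Step 4: the sum over $\phi$.}
Put $c'=c$ in case (i) and $c'=cp^{2j-2}$ in case (ii). We have shown that, for a fixed sign, $n_0=c'\nu$, where $\nu$ runs once through the divisors of $D$ as the system of types of $\phi$ varies. By \eqref{rho}, each contributing sign gives
\[ 2h\sum_{\nu\mid D}\rho(n/c'\nu)=2h\,\sigma(n/c'). \]
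There is one such sign in case (i), and there are two in case (ii).
\end{proof}

\section{Proof of main theorem: The cycles}

\begin{proposition}\label{cycles}
For $n\ge1$, there is an equality of divisors on $\CB$:
\[ \frac1{4h}\sum_\phi\big(\Zed(tn,\phi)+\Zed^*(tn,\phi)\big)=\sum_{a\mid n}\chi(a)\,\Zed^o(tn^2/a^2). \]
\end{proposition}

\begin{proof}
Put $d=\gcd(n,D)=\gcd(tn,D)$. The generic fibres of all these stacks are reduced. So the multiplicity of each divisor at $A\in\CB(\C)$ is the number of points of the stack above $A$. Group these points by the embedding $\kappa$ they determine. By Proposition \ref{count}(i), an embedding of conductor $c$ contributes $\frac12(\sigma(n/c)+\sigma(n/dc))$ to the left side. It contributes $\sum_{ac\mid n}\chi(a)=\sigma(n/c)$ to the right side. These agree by \eqref{sigma}.

It remains to treat a component $Y$ of $\CB\otimes\F$, for $p\mid D$. Let $\Zed$ be any of the finitely many stacks involved. Since it is finite and unramified, its pullback to the strict henselization of $\CB$ at a closed point of $Y$ is a disjoint union of closed subschemes. Choose the point to be general, to be smooth in its fibre, and to avoid the images of the horizontal components and of the isolated and embedded points of every $\Zed$. This excludes only finitely many points. The fibre is reduced, so each of the closed subschemes is now cut out by a power of $p$, and the multiplicity of $Y$ in $\Zed$ is the sum of the exponents. Lifting the point to $A\in\CB(W)$, we can write this sum as
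\[ \sum_{j\ge1}\#\{\text{points of }\Zed(W/p^j)\text{ above }A\}. \]

Group the points by $\kappa$ again, and let $c$ be the conductor over $\F$. By Proposition \ref{count}(ii), the contributions of $\kappa$ to the left and right sides are
\[ \sum_{j\ge1}\Big(\sigma\big(n/cp^{2j-2}\big)+\sigma\big(n/dcp^{2j-2}\big)\Big)\qquad\text{and}\qquad\sum_{j\ge1}\sigma\big(n/cp^{j-1}\big). \]
If $p\nmid n$, both vanish, because $p\mid c$. If $p\mid n$, then $d/p$ is prime to $cp$, and \eqref{sigma} turns the second term on the left into $\sigma(n/cp^{2j-1})$. Thus $\Zed$ supplies the even powers of $p$ on the right, and $\Zed^*$ supplies the odd ones.
\end{proof}

\section{Proof of main theorem: The Green functions and the constant term}\label{greenSec}

\subsection{Green functions}
Let $X=\{x\in B:x^2=\Delta\}$. For $x\in X$, let $c(x)$ be the least integer $c\ge1$ with $cx\in\OB$.

\begin{proposition}\label{green}
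Let $m=tn\ne0$. Outside a discrete subset of $\HH^\pm$,
\[ \frac1{4h}\sum_\phi\big(Gr^u(m,\phi,\eta)+Gr^{u*}(m,\phi,\eta)\big)=\int_0^\infty\sum_{a\mid n}\chi(a)\,Gr^o\big(tn^2/a^2,\,ta^2v\big)\,d\mu_m(v). \]
The integrand is absolutely integrable on $\CB(\C)\times\R_{>0}$, for the product of a smooth volume form and $|\mu_m|$.
\end{proposition}

\begin{proof}
Let $x\in X$, and choose $z_x$ with $J_{z_x}=x/\sqrt t$. Right multiplication by $x$ defines an embedding $\kappa$ for $A_{z_x}$, of conductor $c(x)$. The pairs $(E,y)$ with $\kappa_y=\kappa$ are given by
\[ E=k_\R/\fa,\qquad y(a)=\phi(a)b,\qquad\text{with } b\in\phi(\fa)^{-1}\OB\text{ and } b^{-1}\delta b=x. \]
Their isomorphism classes are the pairs $(\fa,\pm b)$. Also $\deg\tilde y=[\OB:\OB\phi(\fa)b]$, so $n(y)=\Nm(\fa)|\Nrd b|$. Proposition \ref{count}(i) therefore counts the terms of \eqref{Gru} that belong to $x$, and gives
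\begin{equation}\label{GruSum}
 \frac1{2h}\sum_\phi Gr^u(m,\phi,\eta)(z)=\sum_{x\in X}\sigma\big(|n|/c(x)\big)\,\beta_1\Big(2\pi\eta\big(|m|\,C(x,z)-m\big)\Big).
\end{equation}
By \eqref{sigma}, the right side is unchanged when $(m,\eta)$ is replaced by $(m/d,d\eta)$ with $d=\gcd(m,D)$. So \eqref{GruSum} also holds for $Gr^{u*}$. On the orthogonal side, \eqref{Ro} gives
\begin{equation}\label{GroSum}
 \sum_{a\mid n}\chi(a)\,Gr^o\big(tn^2/a^2,ta^2v\big)(z)=\sum_{x\in X}\sigma\big(|n|/c(x)\big)\,\beta_1\Big(4\pi m^2v\big(C(x,z)^2-1\big)\Big).
\end{equation}

We compare the two sums term by term. For $a,b>0$ there are the classical integrals
\[ a\int_0^\infty e^{-\pi(a^2v+b^2/v)}\,\frac{dv}{v^{1/2}}=b\int_0^\infty e^{-\pi(a^2v+b^2/v)}\,\frac{dv}{v^{3/2}}=e^{-2\pi ab}. \]
Let $\varepsilon$ be the sign of $m$. Taking $a=2|m|s$ and $b=\eta/2$, we get
\begin{equation}\label{laplace}
 \int_0^\infty e^{-4\pi m^2v(s^2-1)}\,d\mu_m(v)=\frac{s+\varepsilon}{2s}\,e^{-2\pi\eta|m|(s-\varepsilon)}\qquad(s\geq1).
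\end{equation}
Multiply by $2s\,ds/(s^2-1)$ and integrate over $s>C$, where $C>1$. The result is
\[ \int_0^\infty\beta_1\big(4\pi m^2v(C^2-1)\big)\,d\mu_m(v)=\int_C^\infty e^{-2\pi\eta|m|(s-\varepsilon)}\,\frac{ds}{s-\varepsilon}=\beta_1\big(2\pi\eta(|m|C-m)\big). \]
So integrating \eqref{GroSum} against $\mu_m$ gives \eqref{GruSum}.

Finally we justify the interchanges. For $m>0$, the measure $\mu_m$ and all the terms are non-negative, since $\sigma\ge0$ by \eqref{rho}. The function \eqref{GruSum} is integrable on $\CB(\C)$, because the $x$ that occur form finitely many orbits under $\OB^\times$ and each term is integrable on $\HH^\pm$. The case $m<0$ follows from $|\mu_m|\le\mu_{|m|}$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{unfold} with $f(n,v)=\la\widehat\Zed^o(n,v),\widehat Y\ra$. If $t\nmid m$, the coefficient of $e(mw)$ vanishes on both sides, by Lemma \ref{degLemma} and \eqref{Gru}.

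Let $m=tn\ne0$. By \eqref{pairing} and Proposition \ref{green}, the coefficient of $e(mw)$ in the lift is
\[ \Big(\int_0^\infty d\mu_m\Big)\,\mathrm{ht}_{\widehat Y}\Big(\sum_{a\mid n}\chi(a)\Zed^o(tn^2/a^2)\Big)+\frac1{4h}\sum_\phi\int_{\CB(\C)}\big(Gr^u+Gr^{u*}\big)(m,\phi,\eta)\;c_1(\widehat Y). \]
By \eqref{laplace} at $s=1$, the total mass of $\mu_m$ is $1$ for $m>0$ and $0$ for $m<0$. Proposition \ref{cycles} and \eqref{pairing} now identify this expression with the coefficient of $e(mw)$ in $\la\widehat\Phi^u,\widehat Y\ra$.

For the constant term, put $I(s)=\int_0^\infty(Nv)^s\,d\mu_0(v)$. This function is entire by Lemma \ref{unfold}. For $\operatorname{Re}s>0$, termwise integration gives
\[ I(s)=\frac{-i}{2\pi}\,\Gamma(1+s)\Big(\frac{4N^3\eta^2}\pi\Big)^sL(1+2s,\check\chi), \]
and the formula holds near $s=0$ by analytic continuation. Since $\widehat\Zed^o(0,tv)=-\widehat\omega-\log(Nv)\widehat{\mathbf 1}$, the constant term of the lift is the pairing of $\widehat Y$ with
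\[ -I(0)\,\widehat\omega-I'(0)\,\widehat{\mathbf 1}. \]
This is the class \eqref{const}.
\end{proof}

\end{document}
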